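\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\renewcommand{\thethm}{\Alph{thm}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\inte}{\operatorname{int}}
\begin{document}

\title[Superbridge index of a connected sum]
{The sharp upper bound for the superbridge index of a connected sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the superbridge index of a connected sum of two knots is smaller
than the sum of the superbridge indices of the summands, and that no better
upper bound in terms of these two numbers exists. The connected sum of two
figure eight knots has superbridge index five. This disproves two conjectures
of Jin, and the stronger of them fails by arbitrarily large amounts. We also
extend Jin's braid index bound to any number of summands, each of which may be
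measured by its bridge index instead.
\end{abstract}
\maketitle

\section{Introduction}
Our knots are piecewise smooth, oriented, and lie in $\mathbb R^3$. The
orientations are arbitrary, so the results below cover every connected sum of
unoriented knots. We write $[K]$ for the knot type of $K$.

For a nonzero vector $\vec v$, let $b_{\vec v}(K)$ be the number of local
maxima of the height function $x\mapsto\vec v\cdot x$ on $K$. More precisely,
it is the supremum of the numbers $k$ for which there are $2k$ points in cyclic
order on $K$ whose heights alternately rise and fall strictly. This makes sense
for singular closed curves too. Put $s(K)=\sup_{\vec v}b_{\vec v}(K)$.
Kuiper's {\em superbridge index\/} $s[K]$ is the least value of $s(K)$ in the
knot type~\cite{kuiper}. The bridge index and the braid index are denoted by
$b[K]$ and $\beta[K]$. The first of these behaves simply under connected
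sum~\cite{schubert}.

\begin{thm}[Schubert]\label{thm:schubert}
$b[K_1\sharp K_2]=b[K_1]+b[K_2]-1$ for all knots $K_1,K_2$.
\end{thm}

Both indices control the superbridge index.

\begin{thm}[Kuiper \cite{kuiper}]\label{thm:kuiper}
Every nontrivial knot satisfies $b[K]<s[K]\le2\beta[K]$.
\end{thm}

\begin{thm}[Adams et al.\ \cite{adams}]\label{thm:adams}
Every knot satisfies $s[K]\le3b[K]-1$.
\end{thm}

Theorem~\ref{thm:adams} superseded the bound $5b[K]-3$ of~\cite{fls}. For
composite knots, the main result of~\cite{jin} is the following.

\begin{thm}[Jin]\label{thm:jin}
For nontrivial knots $K_1$ and $K_2$,
$$s[K_1\sharp K_2]\le
\max\{2\beta[K_1]+\beta[K_2],\ \beta[K_1]+2\beta[K_2]\}-1.$$
\end{thm}

Jin also proved the inequalities
\begin{eqnarray}
s[K_1\sharp K_2]&\le&\max\{s[K_1]+b[K_2],\ b[K_1]+s[K_2]\}-1,\label{eq:c1}\\
s[K_1\sharp K_2]&\le&s[K_1]+s[K_2]-2\label{eq:c2}
\end{eqnarray}
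for torus knots, and conjectured that they hold for all nontrivial
knots~\cite[Conjectures~1 and~2]{jin}. By Theorem~\ref{thm:kuiper},
(\ref{eq:c1}) implies (\ref{eq:c2}). We disprove both conjectures and find the
inequality which must replace~(\ref{eq:c2}).

\section{Theorems and Conjectures}
\renewcommand{\thethm}{\arabic{thm}}
\setcounter{thm}{0}

\begin{thm}\label{thm:upper}
For any two knots $K_1$ and $K_2$,
$$s[K_1\sharp K_2]\le s[K_1]+s[K_2]-1.$$
\end{thm}

When one summand is a trefoil, (\ref{eq:c1}) and (\ref{eq:c2}) do hold.

\begin{thm}\label{thm:trefoil}
If $K$ is a nontrivial knot and $T$ is either trefoil, then
$s[K\sharp T]\le s[K]+1$.
\end{thm}

To show that Theorem~\ref{thm:upper} is sharp we need a new lower bound. Let
$J$ be a knot of prime determinant $p$. Its double branched cover $M$ has
$H_1(M)\cong\mathbb Z/p$, with a nonsingular linking form $\lambda$ taking
values in $\mathbb Q/\mathbb Z$. Consider the condition
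\begin{equation}\label{eq:star}
\lambda(\alpha,\alpha)\ne\pm1/p\quad\text{for all }\alpha\in H_1(M).
\end{equation}
The figure eight knot $4_1$ satisfies it. Indeed its cover is $L(5,2)$, where
$\lambda(\alpha,\alpha)$ is always $0$ or $\pm2/5$.

\begin{thm}\label{thm:lower}
For $i=1,2$, let $J_i$ be a knot of prime determinant satisfying
{\rm(\ref{eq:star})}, and let $K_i$ be a knot with winding number $m_i\ge1$ in
a tubular neighborhood of $J_i$, possibly $J_i$ itself. Let $L_1,\dots,L_k$,
$k\ge0$, be knots of prime determinant. Then
$$s[K_1\sharp K_2\sharp L_1\sharp\cdots\sharp L_k]\ge3m_1+3m_2+k-1.$$
\end{thm}

The knots $3_1$ and $4_1$ can be drawn with six and seven straight edges,
respectively~\cite{randell}. With Theorem~\ref{thm:kuiper} this gives
$s[3_1]=s[4_1]=3$, the least value possible for a nontrivial knot.

\begin{cor}\label{cor:sharp}
For all integers $s_1,s_2\ge3$ there are knots with $s[K_1]=s_1$,
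$s[K_2]=s_2$ and $s[K_1\sharp K_2]=s_1+s_2-1$. In particular
$s[4_1\sharp4_1]=5$, and both {\rm(\ref{eq:c1})} and {\rm(\ref{eq:c2})} are
false in general.
\end{cor}

\noindent{\bf Proof:} Let $K_i$ be the sum of $4_1$ and $s_i-3$ trefoils.
Theorem~\ref{thm:trefoil} gives $s[K_i]\le s_i$. By Theorems~\ref{thm:lower}
and~\ref{thm:upper},
$$s_1+s_2-1\le s[K_1\sharp K_2]\le s[K_1]+s[K_2]-1\le s_1+s_2-1.\qed$$

No additive constant can repair (\ref{eq:c1}).

\begin{cor}\label{cor:gap}
For each $m\ge1$ there is a knot $C_m$ with $b[C_m]\le2m$, $s[C_m]=3m$ and
$s[C_m\sharp C_m]=6m-1$. For $K_1=K_2=C_m$, the left side of
{\rm(\ref{eq:c1})} exceeds the right side by at least $m$.
\end{cor}

\noindent{\bf Proof:} Take a heptagonal figure eight knot $J$, any three of
whose edge vectors are independent. Run around it $m$ times and perturb the
$7m$ vertices slightly to get an embedded polygon $C_m$. By
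Lemma~\ref{lem:free}(a) below, some direction $\vec u$ orthogonal to no edge
of $J$ has $b_{\vec u}(J)\le2$. Hence $b[C_m]\le2m$.

There is $\delta>0$ such that each unit vector $\vec v$ satisfies
$|\vec v\cdot\vec e\,|>\delta$ for some edge vector $\vec e$ of $J$. For a
small perturbation, the products of $\vec v$ with the $m$ copies of $\vec e$
then have the same sign. The seven steps from one copy to the next contain an
even number of sign changes, so at most six. Thus $s(C_m)\le3m$. Now
Theorems~\ref{thm:lower} and~\ref{thm:upper} give
$6m-1\le s[C_m\sharp C_m]\le2s[C_m]-1\le6m-1$.\qed

\medskip
Our last theorem strengthens Theorem~\ref{thm:jin} directly.

\begin{thm}\label{thm:mixed}
Let $K_1,\dots,K_n$ be nontrivial knots. For each $i$ separately, choose
$$(c_i,d_i)=(\beta[K_i]-1,\ \beta[K_i]-1)\quad\text{or}\quad
(c_i,d_i)=(b[K_i]-1,\ 2b[K_i]-2).$$
Then $s[K_1\sharp\cdots\sharp K_n]\le2+\sum_ic_i+\max_id_i$.
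\end{thm}

For $n=1$ these are the upper bounds of Theorems~\ref{thm:kuiper}
and~\ref{thm:adams}. For $n=2$, making the first choice twice gives
Theorem~\ref{thm:jin}. Making the second choice throughout and using
Theorem~\ref{thm:schubert}, we improve Theorem~\ref{thm:adams} for every
composite knot.

\begin{cor}\label{cor:bridge}
If $K=K_1\sharp\cdots\sharp K_n$ with nontrivial summands, then
$$s[K]\le b[K]+2\max_ib[K_i]-1.$$
\end{cor}

For example, a sum of two 2-bridge knots has superbridge index at most $6$.
Here Theorem~\ref{thm:adams} gives $8$, while the bound of
Theorem~\ref{thm:jin} can be arbitrarily large. For a sum of $n\ge2$ figure
eight knots, Theorem~\ref{thm:lower} and Corollary~\ref{cor:bridge} leave only
the values $n+3$ and $n+4$. We have not determined whether
Corollary~\ref{cor:bridge} is sharp. Nor do we settle the third conjecture
of~\cite{jin}:

\begin{conj}[Jin]
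For nontrivial knots, $s[K_1\sharp K_2]>\max\{s[K_1],s[K_2]\}$.
\end{conj}

Several ideas below come from earlier work. Straightening and linear
deformation are used as in~\cite{jin}. Joining two polygons at matching corners
is familiar from the study of stick numbers~\cite{abgw,jin-poly}.
Theorem~\ref{thm:lower} is motivated by the fact that exchanging the two sides
of a Heegaard surface or a bridge sphere may require
stabilization~\cite{htt,jt}, although we use no result of those papers.
Condition~(\ref{eq:star}) resembles Lickorish's obstruction to unknotting
number one~\cite{lickorish}, and Lemma~\ref{lem:count} is akin to estimates for
the trunk of a satellite~\cite{kwl}. The proof of Theorem~\ref{thm:mixed} builds
on the constructions of~\cite{kuiper,fls,adams}.

Section~\ref{sec:polygons} prepares the polygons needed for
Theorems~\ref{thm:upper} and~\ref{thm:trefoil}, and Section~\ref{sec:planes}
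develops the tools for Theorem~\ref{thm:lower}. The four theorems are proved in
Section~\ref{sec:proofs}.

\section{Deformations of polygons}\label{sec:polygons}
Three facts follow at once from the definition of $b_{\vec v}$.
\begin{itemize}
\item Replacing a subarc by its chord increases no $b_{\vec v}$.
\item $b_{\vec v}(K)$ is lower semicontinuous in $\vec v$. So an upper bound on
an open set of directions need only be checked on a dense subset.
\item $b_{\vec v}(\phi(K))=b_{\phi^T\vec v}(K)$ for a nonsingular linear map
$\phi$.
\end{itemize}
A knot with $s(K)<\infty$ has finite total curvature, and therefore has an
inscribed polygon of the same knot type~\cite{milnor}. Hence $s[K]$ is always
attained by a polygon.

Let $K$ be a polygon with edge vectors $\vec e_1,\dots,\vec e_n$, indexed
cyclically. Call $\vec v$ {\em generic\/} if no $\vec v\cdot\vec e_i$ vanishes.
Then $2b_{\vec v}(K)$ is the number of sign changes in the cyclic sequence
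$(\vec v\cdot\vec e_i)$. We say that $K$ is in {\em general position\/} if any
three edge vectors are linearly independent. An arbitrary perturbation may
increase $s(K)$, so the next lemma needs proof.

\begin{lem}\label{lem:general}
Every nontrivial knot type contains a polygon $K$ in general position with
$s(K)=s[K]$.
\end{lem}

\noindent{\bf Proof:} Start with a polygon attaining $s[K]$. It is nonplanar
and has $n>4$ edges. A {\em slide\/} with parameter $t$ replaces
$(\vec e_i,\vec e_{i+1})$ by
$$(\vec e_i+t\vec e_{i+1},\ (1-t)\vec e_{i+1})\quad\text{or}\quad
((1-t)\vec e_i,\ \vec e_{i+1}+t\vec e_i).$$
For small $t>0$ the new polygon is inscribed in the old one and has the same
knot type, so it still attains $s[K]$.

Fix distinct $i,j,k$. A slide with $t=1$ adds an edge vector to a neighbor and
leaves a zero in its place. Choose four noncoplanar vertices. By such slides we
can merge the edges into the four sides of the quadrilateral on these vertices,
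leaving $n-4$ zeros. By further slides into vacant places we can bring three of
the four sides to the places $i,j,k$. These three sides are independent.
Therefore, after this sequence of slides with variable parameters,
$\det(\vec e_i,\vec e_j,\vec e_k)$ is a nonzero polynomial in the parameters.
It is nonzero for some arbitrarily small positive values of them. Treat the
triples in turn, using slides so small that the triples already treated stay
independent.\qed

\medskip
Let $P$ be a vertex whose incoming and outgoing edge vectors $\vec a,\vec c$
are independent, and let $\vec n$ be one of the two unit normals to their
plane. We use the coordinates
$$x=\vec v\cdot\vec a,\qquad y=\vec v\cdot\vec c,\qquad z=\vec v\cdot\vec n$$
for directions. The normal $\vec n$ is {\em free\/} at $P$ if there is $C>0$
such that
\begin{equation}\label{eq:free}
b_{\vec v}(K)<s(K)\quad\text{whenever } x>0,\ y>0,\ z>C(x+y).
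\end{equation}
Equivalently, $b_{\vec v}(K)<s(K)$ for all unit vectors near $\vec n$ with
$x,y>0$. A nonsingular linear map carries a vertex with a free normal to
another such vertex. Let $\phi_\tau$ be the shear which fixes $\vec a,\vec c$
and sends $\vec n$ to $\vec n+\tau(\vec a+\vec c)$. It has determinant one, and
\begin{equation}\label{eq:shear}
\phi_\tau^T(x,y,z)=(x,\ y,\ z+\tau(x+y)).
\end{equation}

\begin{lem}\label{lem:free}
{\rm(a)} Every vertex of a knotted polygon in general position has a free
normal. If $\vec e_{i-1}$ and $\vec e_{i+2}$ lie on opposite sides of the plane
spanned by $\vec e_i$ and $\vec e_{i+1}$, then both normals are free at the
vertex between $\vec e_i$ and $\vec e_{i+1}$.

{\rm(b)} Every nontrivial knot type contains a polygon $K$ with $s(K)=s[K]$
having a vertex at which both normals are free.
\end{lem}

\noindent{\bf Proof:} (a) Near a normal $\vec n$, the signs of
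$\vec v\cdot\vec e_i$ and $\vec v\cdot\vec e_{i+1}$ can be prescribed
arbitrarily, while all other signs are constant. Suppose that
$\vec n\cdot\vec e_{i-1}$ and $\vec n\cdot\vec e_{i+2}$ are not both negative.
Each of the patterns
$$({+},{+},{+},{+}),\qquad({+},{+},{+},{-}),\qquad({-},{+},{+},{+})$$
gains two sign changes under a suitable change of its middle entries. So
$\vec n$ is free, and both assertions follow.

\smallskip
(b) Take $K$ from Lemma~\ref{lem:general} and put $s=s(K)$. Suppose $\vec v$
crosses the great circle $\vec e_i^{\,\perp}$ at a point orthogonal to no other
edge. Then $b_{\vec v}(K)$ changes by one if $\vec v\cdot\vec e_{i-1}$ and
$\vec v\cdot\vec e_{i+1}$ have the same sign, and is unchanged otherwise.

\noindent{\sc Case 1.} Some generic $\vec v$ has $b_{\vec v}(K)\le s-2$.
Move it to a generic direction with value $s$, crossing the great circles one
at a time. Let $\vec u\in\vec e_i^{\,\perp}$ be the crossing at which the value
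first becomes $s-1$. Then $b_{\vec v}(K)<s$ near $\pm\vec u$, and there are
$\rho,\mu>0$ with $\vec u\cdot(\rho\vec e_{i-1}-\mu\vec e_{i+1})=0$.

Let $P$ be the midpoint of the $i$th edge. Cut off the corners at the two ends
of this edge by chords meeting at $P$, with vectors
$$\vec a=\tfrac12\vec e_i+t\rho\vec e_{i-1},\qquad
\vec c=\tfrac12\vec e_i+t\mu\vec e_{i+1}.$$
For small $t>0$ the new polygon has the same knot type, and no $b_{\vec v}$ has
increased. The plane of $\vec a$ and $\vec c$ is spanned by $\vec a$ and
$\rho\vec e_{i-1}-\mu\vec e_{i+1}$, so it tends to $\vec u^{\perp}$ as $t\to0$.
Hence both normals are free at $P$ for small $t$.

\noindent{\sc Case 2.} Only the values $s-1$ and $s$ occur for generic
$\vec v$. By (a), we are done unless for every $i$ there is a unit normal
$\vec n_i$ to $\vec e_i,\vec e_{i+1}$ having positive product with both
$\vec e_{i-1}$ and $\vec e_{i+2}$. Assume this. Then
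$$\omega_i=\{\vec v\in S^2\mid\vec v\cdot\vec e_i=0,\
\vec v\cdot\vec e_{i-1}\ge0,\ \vec v\cdot\vec e_{i+1}\ge0\}$$
is a great circle arc from $\vec n_{i-1}$ to $\vec n_i$. Consecutive arcs meet
only at their common endpoint. If two nonconsecutive arcs met, general position
would make them cross at an interior point of both, and $b_{\vec v}(K)$ would
take three values at generic directions nearby. So the arcs form a simple
closed spherical polygon.

Near $\vec n_i$ this polygon bounds the quadrant $\vec v\cdot\vec e_i\ge0$,
$\vec v\cdot\vec e_{i+1}\ge0$. Thus one of the two regions which it bounds has
all its angles less than $\pi$, and lies along each $\omega_i$ on the side
$\vec v\cdot\vec e_i>0$. A simple spherical polygonal region with all angles
less than $\pi$ is convex, and lies in the hemisphere determined by each of its
sides. An interior point therefore satisfies $\vec v\cdot\vec e_i>0$ for all
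$i$. This contradicts $\sum\vec e_i=0$.\qed

\begin{lem}\label{lem:long}
Either trefoil is represented by a long knot consisting of a ray, three
segments and another ray, where the two rays have independent directions.
\end{lem}

\noindent{\bf Proof:} Take a hexagonal trefoil with no four vertices coplanar.
Its convex hull has $4$, $5$ or $6$ vertices. Accordingly, exactly $0$, $1$ or
$3$ pairs of these fail to span an edge of the hull, while at least $2$, $4$ or
$6$ sides of the hexagon join two of them. So some side is an edge of the hull,
and a plane separates its endpoints from the other four vertices. The arc cut
off by this plane is unknotted. Send the plane to infinity by a projective
transformation. The remaining arc becomes a long trefoil of the required form.
Its rays have distinct points at infinity, so their directions are independent.
Reflection gives the other trefoil.\qed

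\section{Plane sections}\label{sec:planes}
Linking numbers of disjoint 1-cycles in a rational homology sphere are rational
numbers. If $x,y$ are cycles on an oriented surface in such a manifold, and
$x^\pm,y^\pm$ are their push-offs to the two sides, then
\begin{equation}\label{eq:seifert}
\lk(x^-,y^+)-\lk(y^-,x^+)=\pm\,x\cdot y.
\end{equation}
The genus of a surface will mean the sum of the genera of its components. For
an open surface it is the supremum over compact subsurfaces.

Fix a knot $J\subset S^3=\mathbb R^3\cup\{\infty\}$ of prime determinant $p$.
Then $J$ is nontrivial and $p$ is odd. Let $N$ be a smooth closed tubular
neighborhood of $J$ with $\infty$ in its interior, and put
$E=S^3-\inte N\subset\mathbb R^3$. Let $M$ be the double cover of $S^3$
branched over $J$, and let $Y\subset M$ be the preimage of $\inte E$.

For $\vec v\in S^2$, the height function lifts to a function $h$ on $Y$ without
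critical points. For $t\in\mathbb R$ put
$$F=h^{-1}(t),\qquad Y^-=\{h<t\},\qquad Y^+=\{h>t\},$$
and let $g(\vec v,t)$ be the genus of $F$. A compact subsurface of $F$ persists
when the plane is moved slightly, so $g$ is lower semicontinuous. We also have
a pairing
$$\ell=p\cdot\lk\colon H_1(Y^-)\times H_1(Y^+)\to\mathbb Z,$$
and $\ell/p$ agrees modulo $\mathbb Z$ with the linking form of $M$.

If a plane is transverse to $\partial E$, each curve of intersection is either
trivial on $\partial E$ or a meridian of $N$. Indeed, a plane curve is
unknotted, whereas a knot with nonzero winding number in $N$ is knotted.

\begin{lem}\label{lem:rank}
The rank of $\ell$ is at most $g(\vec v,t)$.
\end{lem}

\noindent{\bf Proof:} Take finitely many cycles in $Y^-$ and $Y^+$. Remove a
thin collar from $E$ to get $E'\subset\inte E$ whose preimage $Y'$ contains
these cycles in its interior. By Sard's theorem we may assume that
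$\partial E'$ is transverse to the plane. The boundary curves of $F\cap Y'$ are
trivial or meridional on the solid torus $M-\inte Y'$, so they bound disjoint
disks in it. Adding these disks to $F\cap Y'$ gives a closed surface $\hat F$
of genus $\hat g\le g(\vec v,t)$.

Since $H_1(M;\mathbb Z/2)=0$, we can write $M=M^-\cup M^+$ with
$M^-\cap M^+=\hat F$ and $Y^\pm\cap Y'\subset M^\pm$. By the Mayer--Vietoris
sequence, the first Betti numbers of $M^-$ and $M^+$ add up to $2\hat g$. The
linking matrix of our cycles factors through each of $H_1(M^\pm;\mathbb Q)$, so
its rank is at most $\hat g$.\qed

\begin{lem}\label{lem:interval}
For every $\vec v$, the set $I_{\vec v}$ of those $t$ for which
$\ell\not\equiv0\pmod p$ is a nonempty open interval. On this interval,
$g(\vec v,t)\ge1$.
\end{lem}

\noindent{\bf Proof:} The kernel of the surjection $H_1(Y)\to H_1(M)$ is
generated by a meridian, which meets a lifted Seifert surface once. Hence
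$H_1(Y)\cong\mathbb Z\oplus\mathbb Z/p$, and the torsion subgroup maps onto
$H_1(M)$. In the exact sequence
$$H_1(Y^-)\oplus H_1(Y^+)\to H_1(Y)\to H_0(F)$$
the last group is torsion free. So, for each $t$, at least one of the two maps
$H_1(Y^\pm)\to H_1(M)$ is nonzero.

The values of $t$ for which the map from $H_1(Y^-)$ is nonzero form an open ray
$(t_-,\infty)$. For $H_1(Y^+)$ they form an open ray $(-\infty,t_+)$. The rays
cover $\mathbb R$, so $t_-<t_+$. As $p$ is prime and the linking form is
nonsingular, $I_{\vec v}=(t_-,t_+)$. The last assertion follows from
Lemma~\ref{lem:rank}.\qed

\medskip
Define
$$Z=\{\vec v\in S^2\mid g(\vec v,t)\le1\text{ for all }t\}.$$
This set is closed and invariant under $\vec v\mapsto-\vec v$.

\begin{prop}\label{prop:sign}
If $J$ satisfies {\rm(\ref{eq:star})}, there is a continuous function
$\sigma\colon Z\to\{\pm1\}$ with $\sigma(-\vec v)=-\sigma(\vec v)$.
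\end{prop}

\noindent{\bf Proof:} Let $\vec v\in Z$ and $t\in I_{\vec v}$. By
Lemmas~\ref{lem:rank} and~\ref{lem:interval}, $F$ has genus one and $\ell$ has
rank one. Thus $\ell(x,y)=q\,f^-(x)f^+(y)$ for epimorphisms
$f^\pm\colon H_1(Y^\pm)\to\mathbb Z$ and an integer $q$ not divisible by $p$.
Two curves on $F$ have intersection number one, so (\ref{eq:seifert}) shows
that $q$ divides $p$. Therefore $q=\pm1$, and there are cycles $x_0$ in $Y^-$
and $y_0$ in $Y^+$ with $\ell(x_0,y_0)=\pm1$.

Their classes $[x_0],[y_0]\in H_1(M)$ are nonzero, and are determined up to
sign by $(\vec v,t)$. To see this, let $(x_1,y_1)$ be another such pair. Then
$f^-(x_1)=\pm f^-(x_0)$, so $\ell(x_1\mp x_0,y_0)=0$. Since $[y_0]$ generates
$H_1(M)$, we get $[x_1]=\pm[x_0]$. The argument for $y_1$ is the same.
Moreover $[x_0]\ne\pm[y_0]$, by (\ref{eq:star}).

Fix a total order on $H_1(M)/\{\pm1\}$. Give $(\vec v,t)$ the sign $+1$ if
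$[x_0]$ precedes $[y_0]$, and $-1$ otherwise. The same two cycles serve for all
nearby $(\vec v\,',t')$ with $\vec v\,'\in Z$, so the sign is locally constant.
Since $I_{\vec v}$ is connected, the sign depends only on $\vec v$, and it is
continuous on $Z$. Passing to $(-\vec v,-t)$ exchanges $Y^-$ and $Y^+$, and so
reverses the sign.\qed

\medskip
Now let $K$ be a polygonal knot, and let $W$ be the double cover of
$\mathbb R^3$ branched over $K$. It is a rational homology sphere with two
points removed. A {\em summand ball\/} is a smooth ball $B\subset\mathbb R^3$
which meets $K$ in one arc, its boundary crossing two edges transversally (or
one edge twice). A plane $\Pi$ is {\em regular\/} for $B$ if it is transverse
to $\partial B$ and misses both $K\cap\partial B$ and the vertices of $K$. In
that case let $\gamma(B,\Pi)$ be the genus of the preimage of $B\cap\Pi$ in
$W$.

\begin{lem}\label{lem:count}
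Suppose that $E\subset\inte B-K$ and that $K$ has winding number $m\ge1$ in
$N$. Let the plane $\Pi=\{x\mid\vec v\cdot x=t\}$ be regular for $B$ and
transverse to $\partial E$. If $g(\vec v,t)\ge1$, then $\gamma(B,\Pi)\ge2m-1$.
If $g(\vec v,t)\ge2$, then $\gamma(B,\Pi)\ge3m-1$.
\end{lem}

\noindent{\bf Proof:} Let $D$ be a component of $E\cap\Pi$, and let $r(D)$ be
the number of its meridional boundary curves. This number is even. By the
Riemann--Hurwitz formula, $D$ contributes $\max\{0,r(D)/2-1\}$ to
$g(\vec v,t)$.

Let $A$ be a component of $B\cap\Pi$. Each end of the planar surface $A-K$ is a
puncture or a curve on $\partial B-K$, so it has linking number $0$ or $\pm1$
with $K$. Let $r(A)$ count the ends with nonzero linking number. Then $A$
contributes $\max\{0,r(A)/2-1\}$ to $\gamma(B,\Pi)$.

Suppose $D\subset A$. The boundary curves of $D$ cut off pairwise disjoint
regions of $A$ away from $D$. A meridional curve has linking number $\pm m$
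with $K$, so its region contains at least $m$ of the ends counted by $r(A)$.
Thus $r(A)\ge m\,r(D)$. This proves the first assertion. It also proves the
second if some $r(D)\ge6$.

In the remaining case there are two components $D,D'$ with $r(D)=r(D')=4$. If
they lie in different components of $B\cap\Pi$, then
$\gamma(B,\Pi)\ge4m-2\ge3m-1$. Suppose they lie in the same component $A$. At
least three meridional curves of $D$ cut off regions not containing $D'$, and
vice versa. These six regions are disjoint, so $r(A)\ge6m$.\qed

\medskip
The next proposition is a homological relative of
Theorem~\ref{thm:schubert}. It is essential that the planes may lie at
different heights.

\begin{prop}\label{prop:add}
Let $B_1,\dots,B_r$ be disjoint summand balls of $K$. Suppose that the vertices
of $K$ have distinct heights in the direction $\vec v$, and let $\Pi_i$ be a
plane orthogonal to $\vec v$ and regular for $B_i$. Then
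$$\sum_{i=1}^r\gamma(B_i,\Pi_i)\le b_{\vec v}(K)-1.$$
\end{prop}

\noindent{\bf Proof:} We use rational coefficients. Let $W_t$ be the part of
$W$ below height $t$. For very negative $t$ it consists of two half-spaces. As
$t$ increases, a 1-handle is added at each local minimum of $K$ and a 2-handle
at each local maximum, and there is no other change. The first 1-handle joins
the two components. Each of the others creates at most one new generator of
$H_1$. So there are nested subspaces $V_t$ of a vector space $V$ of dimension
$b_{\vec v}(K)-1$, and surjections $V_t\to H_1(W_t)$ compatible with the
inclusions, for all $t$ other than the heights of vertices.

Number the balls so that the heights $t_i$ of the planes satisfy
$t_1\le\dots\le t_r$. Put $\gamma_i=\gamma(B_i,\Pi_i)$, and let $\tilde B_i$ be
the preimage of $B_i$. On the preimage of $B_i\cap\Pi_i$ the intersection form
has rank $2\gamma_i$. By (\ref{eq:seifert}), the form $\lk(x^-,y^+)$ has rank
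at least $\gamma_i$. Hence $\tilde B_i$ contains $\gamma_i$ cycles $x_{ij}$
below height $t_i$ and $\gamma_i$ cycles $y_{ij}$ above height $t_i$ whose
linking matrix is nonsingular. Also, $\tilde B_i$ is the double branched cover
of a knot with a ball removed, so $H_1(\tilde B_i)=0$. Thus cycles lying over
different balls have linking number zero.

Lift the class of $x_{ij}$ to $\hat x_{ij}\in V_{t_i}$. Suppose there is a
nontrivial linear relation among these vectors, and let $i$ be the largest
first index occurring in it. Then the same relation holds among the cycles in
$H_1(W_{t_i})$. Take its linking numbers with the cycles $y_{ij}$, which lie
outside $W_{t_i}$. The terms from the other balls vanish, so all coefficients
with first index $i$ are zero, a contradiction. Therefore
$\sum\gamma_i\le\dim V$.\qed

\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:upper}}
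The unknot has superbridge index one, so we may assume that both knots are
nontrivial. Put $s_i=s[K_i]$. Choose $K_1$ as in Lemma~\ref{lem:free}(b), with
both normals free at a vertex $P$ having incoming edge $\vec a$ and outgoing
edge $\vec c$. Choose $K_2$ as in Lemma~\ref{lem:general}, and let $Q$ be a
vertex of its convex hull. After a linear map of positive determinant, $K_2$
arrives at $Q$ along $\vec c$ and leaves along $\vec a$.

By Lemma~\ref{lem:free}(a), some normal $\vec n$ is free at $Q$. The opposite
normal $-\vec n$ is free at $P$. Let $C$ be a constant as in (\ref{eq:free})
for both, and replace $K_2$ by $\phi_{3C}(K_2)$. By (\ref{eq:shear}), when
$x,y>0$ we now have
$$b_{\vec v}(K_1)<s_1\ \text{ if }z<-C(x+y),\qquad
b_{\vec v}(K_2)<s_2\ \text{ if }z>-2C(x+y).$$
One of these conditions always holds. Since $b_{-\vec v}=b_{\vec v}$, we obtain
\begin{equation}\label{eq:wedge}
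b_{\vec v}(K_1)+b_{\vec v}(K_2)\le s_1+s_2-1\quad\text{whenever }xy>0.
\end{equation}

Some height function has its unique maximum on $K_2$ at $Q$. It increases along
$\vec c$ and decreases along $\vec a$, so it has a strict local minimum on
$K_1$ at $P$. Translate $Q$ to $P$ and shrink $K_2$ towards $P$. Then $K_2$
lies in a half-ball which meets $K_1$ only at $P$, and $P$ is the only point of
$K_2$ on the boundary of this half-ball.

Let $L$ be the closed polygon which follows $K_1$ to $P$, runs once around
$K_2$, and then continues along $K_1$. It passes straight through $P$ twice, in
the directions $\vec a$ and $\vec c$. Its cyclic sequence of signs is obtained
by cutting each of the two original sequences between $\vec a$ and $\vec c$ and
joining equal entries. So, for generic $\vec v$,
$$b_{\vec v}(L)=
\begin{cases}
b_{\vec v}(K_1)+b_{\vec v}(K_2)-1&\text{if }xy<0,\\
b_{\vec v}(K_1)+b_{\vec v}(K_2)&\text{if }xy>0.
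\end{cases}$$
With (\ref{eq:wedge}), this gives $s(L)\le s_1+s_2-1$.

It remains to remove the double point. Regard the straight branch through $P$
in the direction $\vec a$ as a single edge, and slide its terminal point
slightly along the next edge of $K_2$. This replaces a subarc by a chord, so no
$b_{\vec v}$ increases. By the general position of $K_2$, that next edge is
transverse to the plane of $\vec a$ and $\vec c$, so the two branches become
disjoint. The boundary of the half-ball meets $L$ only in the double point.
Hence either resolution of the double point is $K_1\sharp K_2$.\qed

\subsection*{Proof of Theorem~\ref{thm:trefoil}}
Choose $K$, $P$, $\vec a$ and $\vec c$ as in Lemma~\ref{lem:free}(b). By
Lemma~\ref{lem:long} and a linear map of positive determinant, $T$ is
represented by a long knot with successive directions
$\vec a,\vec u_1,\vec u_2,\vec u_3,\vec c$, where the $\vec u_j$ are the vectors
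of its three segments.

For generic $\vec v$, the products with these five vectors have at most two
more sign changes than the pair $x,y$, unless their signs alternate. In the
alternating case there are four more, and after reversing $\vec v$ if necessary
we have
\begin{equation}\label{eq:alt}
x,y>0,\qquad\vec v\cdot\vec u_1<0,\quad\vec v\cdot\vec u_2>0,\quad
\vec v\cdot\vec u_3<0.
\end{equation}
The long knot is not planar, so some $\vec u_j$ is outside the plane of
$\vec a$ and $\vec c$. For a suitable choice of the normal $\vec n$ and all
large $C$, (\ref{eq:alt}) therefore implies $z>-C(x+y)$. Take $C$ so large that
(\ref{eq:free}) also holds, and apply $\phi_{-2C}$ to the long knot. By
(\ref{eq:shear}), condition (\ref{eq:alt}) now implies $z>C(x+y)$, and hence
$b_{\vec v}(K)\le s[K]-1$.

Insert the edges $\varepsilon\vec u_1,\varepsilon\vec u_2,\varepsilon\vec u_3$
into $K$ at $P$. Since the edges of $K$ span $\mathbb R^3$, we can close the
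polygon by changing their lengths by $O(\varepsilon)$ and keeping their
directions. For small $\varepsilon$, the result is a small copy of the long
trefoil near $P$ and a small perturbation of $K$ elsewhere. So it represents
$K\sharp T$. In every generic direction it has at most $2s[K]+2$ sign
changes.\qed

\subsection*{Proof of Theorem~\ref{thm:lower}}
Let $K$ be any polygon of the given composite type. Put $J_{i+2}=L_i$ and
$m_{i+2}=1$ for $1\le i\le k$. There are disjoint summand balls
$B_1,\dots,B_{k+2}$, one for each of the listed summands. Each $\inte B_i-K$
contains a copy $E_i$ of the exterior of $J_i$, such that $K$ has winding
number $m_i$ in the complementary solid torus. Let $g_i$ and $Z_i$ be the
function and the set associated with $E_i$ in Section~\ref{sec:planes}.

For $i=1,2$, extend the function $\sigma_i\colon Z_i\to\{\pm1\}$ of
Proposition~\ref{prop:sign} to a continuous real function on $S^2$, and let
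$f_i$ be the odd part of the extension. Then $f_i=\sigma_i$ on $Z_i$. By the
Borsuk--Ulam theorem, $f_1$ and $f_2$ have a common zero. So the open set
$S^2-(Z_1\cup Z_2)$ is nonempty. Choose $\vec v$ in it so that the vertices of
$K$ have distinct heights.

By the definition of $Z_i$, there are $t_1,t_2$ with $g_i(\vec v,t_i)\ge2$ for
$i=1,2$. By Lemma~\ref{lem:interval}, for each $i>2$ there is $t_i$ with
$g_i(\vec v,t_i)\ge1$. These inequalities survive small changes of the $t_i$.
We may thus assume that the plane $\Pi_i$ at height $t_i$ is regular for $B_i$
and transverse to $\partial E_i$. Proposition~\ref{prop:add} and
Lemma~\ref{lem:count} give
$$b_{\vec v}(K)-1\ge\sum_i\gamma(B_i,\Pi_i)\ge(3m_1-1)+(3m_2-1)+k.$$
Since the superbridge index is attained by a polygon, the theorem follows.\qed

\subsection*{Proof of Theorem~\ref{thm:mixed}}
Let $\eta(t)=(t,t^2,t^3)$ for $0\le t\le1$, and choose disjoint closed
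intervals $I_1,\dots,I_n$ in $(0,1)$. Over each $I_i$ we take a geometric braid
with smooth strands $(t,\xi(t),\zeta(t))$. Near the ends of $I_i$ the strands
are constant, at the positions $(\xi,\zeta)=(0,j)$, $j=0,1,2,\dots$. We place
each strand along the curve
$$\eta(t)+\varepsilon\,(0,\xi(t),\zeta(t)),\qquad t\in I_i,$$
where $\varepsilon>0$ is small. The braid and its connections depend on the
choice of $(c_i,d_i)$.

\noindent{\sc Case 1.} $c_i=\beta[K_i]-1$. Take a braid on $c_i+1$ strands whose
closure is $K_i$. For each $j\ge1$, join the two endpoints at position $j$ by a
straight chord.

\noindent{\sc Case 2.} $c_i=b[K_i]-1$. By \cite[Lemma~2.2]{adams}, $K_i$ is a
plat on $2b[K_i]$ strands in which an outermost strand takes part in no
crossing. Delete that strand and use the remaining braid on $2c_i+1$ strands.
At each end, join the pairs of positions $(1,2),(3,4),\dots$ by straight caps.

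In both cases we get a single arc whose ends, at position $0$, lie on $\eta$.
Substitute it for $\eta(I_i)$, choosing the presentation so that orientations
agree. Finally join $\eta(1)$ to $\eta(0)$ by a chord, and call the result $K$.
In the projection to the first two coordinates, the $n$ pieces are disjoint and
miss this last chord. The chords of Case~1 are vertical translates of one
another, and they close the braid in the usual way. Hence $K$ represents
$K_1\sharp\cdots\sharp K_n$.

Let $\vec v=(v_1,v_2,v_3)$ be a unit vector and put
$q(t)=\vec v\cdot\eta'(t)=v_1+2v_2t+3v_3t^2$. Select one strand over each
$I_i$. The $t$-derivatives of the height along these strands and along the rest
of $\eta$ fit together to form a smooth function $f$ on $[0,1]$. As
$\varepsilon\to0$, $f$ tends to $q$ in the $C^2$ norm, uniformly in $\vec v$.
One of $q,q',q''$ is a nonzero constant. By compactness of $S^2$, we can fix
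$\varepsilon$ so that, for every $\vec v$ and every selection, one of
$f,f',f''$ has no zero. By Rolle's theorem, $f$ has at most two zeros.

It suffices to treat directions $\vec v$ orthogonal to no chord or cap, and
such that $q\ne0$ at $0$, at $1$ and at the ends of each $I_i$. Let $k_i$ be the
largest number of sign changes of the derivative along a strand over $I_i$. Let
$k_0$ be the number along the parts of $\eta$ outside these intervals.
Selecting strands which attain the $k_i$, we see that
$$k_0+k_1+\dots+k_n\le2.$$

We claim that the $i$th piece contains at most $k_i+2c_i+d_ik_i$ local extrema.
In Case~2, each cap joins two strands with opposite tangent vectors, so it
contributes exactly one. The total is at most $(2c_i+1)k_i+2c_i$, and
$d_i=2c_i$. In Case~1, the two corners of each chord contribute at most two.
The total is at most $(c_i+1)k_i+2c_i$, and $d_i=c_i$. This proves the claim.
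The last chord contributes at most two more extrema. Therefore
$$2b_{\vec v}(K)\le2+k_0+\sum_{i=1}^n(k_i+2c_i+d_ik_i)
\le4+2\sum_{i=1}^nc_i+2\max_id_i.\qed$$

\end{document}
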